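\documentclass[amsmath,amssymb,10pt,prd,onecolumn,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Ts}{\mathcal{T}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Existence and Non-existence of Stars in $\Rs+\alpha\As$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static stars in $\Rs+\alpha\As$ gravity, where $\As$ is the trace of the inverse of the Ricci tensor. Earlier models prescribe an interior metric and attach an asymptotically flat exterior. Here the field equations are solved on the whole spacetime. For every $\alpha\neq0$, every barotropic equation of state of finite enthalpy and every central pressure, we prove that there is a one-parameter family of geodesically complete stars with a smooth centre, a finite radius and an exact vacuum exterior. We also prove three restrictions. The theory has no static asymptotically flat solution, with or without spherical symmetry. A spherical interior whose central Ricci eigenvalues have the signs found in general relativity has no complete static spherical continuation, and this includes the twelve models of Shamir and Meer. Finally, every complete spherical star has negative Ricci eigenvalues, which limits the post-Newtonian parameter $\gamma$ to $1/4$ in the weak-field limit. The theory therefore supports stars, but not stars of the observed kind.
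\end{abstract}

\maketitle

\section{Introduction}

One of the first tests of a theory of gravity is whether it admits stars. In general relativity ($\mathcal{GR}$) the equations of Tolman \cite{Tol} and of Oppenheimer and Volkoff \cite{OV} govern the interior, and Birkhoff's theorem supplies the exterior. Rendall and Schmidt \cite{RS} proved that these equations have a global solution for each central pressure and a general equation of state. In a fourth-order theory the exterior is no longer known in advance and has to be found together with the interior.

Ricci-inverse gravity was introduced by Amendola, Giani and Laverda \cite{AGL}. Its Lagrangian depends on the Ricci scalar $\Rs$ and the anticurvature scalar $\As$. They observed that $\As$ diverges when an eigenvalue of the Ricci tensor changes sign, and deduced a no-go theorem for cosmic acceleration. Scomparin \cite{Sco} noted the same singularities for static metrics. He also linearized the equations about de Sitter space and found divergences in the sub-horizon weak-field limit. Related difficulties are familiar from other models with inverse powers of the curvature \cite{Chiba,NVA}.

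Shamir and Meer \cite{SM} opened the study of compact stars in the model $\Rs+\alpha\As$. They fitted embedding class-I metrics to twelve observed objects and concluded that the theory supports realistic stars. Shamir et al.\ \cite{SAMR} used Krori--Barua potentials and left the true exterior as a problem for the future. Malik et al.\ treated hybrid stars \cite{Hyb} and charged stars \cite{Cha}. In these works the metric is prescribed, the matter is read off from the field equations, and the exterior is taken to be Schwarzschild or, in \cite{Cha}, Bardeen. But the Ricci tensor of the Schwarzschild metric vanishes, so $\As$ is undefined there. To our knowledge, no star solving the equations both inside and outside has been obtained.

Our aim is to construct such stars and to determine how far they can resemble those of $\mathcal{GR}$. No expansion about a background is made. The paper is arranged as follows. Section II puts the field equations in divergence form. Section III discusses matching and proves two non-existence theorems. Section IV contains the existence theorem. Section V gives the physical properties of the solutions, and Section VI summarizes the results.

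\section{$\Rs+\alpha\As$ Gravity and Modified Field Equations}

We use the signature $(-,+,+,+)$ and units with $8\pi G=1$. Let $\As^{\mu\nu}$ be the inverse of $\Rs_{\mu\nu}$ and let $\As$ be its trace. Put
\[
P^{\mu\nu}=\As^{\mu}{}_{\sigma}\As^{\sigma\nu},\qquad P=P^\mu{}_\mu,\qquad \varepsilon=1/\alpha,
\]
where $\alpha\ne0$ throughout. The Lagrangian $\Rs+\alpha\As$ leads to \cite{AGL}
\begin{equation}\label{fe}
\Rs_{\mu\nu}-\tfrac12\Rs g_{\mu\nu}-\alpha\As_{\mu\nu}-\tfrac{\alpha}{2}\As g_{\mu\nu}
+\tfrac{\alpha}{2}\left(2\nabla_\sigma\nabla_{(\mu}P_{\nu)}{}^{\sigma}-\Box P_{\mu\nu}-g_{\mu\nu}\nabla_\sigma\nabla_\lambda P^{\sigma\lambda}\right)=\Ts_{\mu\nu}.
\end{equation}
The left side is identically divergence-free. The trace of Eq.~(\ref{fe}) is
\begin{equation}\label{tr}
\nabla_\mu\nabla_\nu P^{\mu\nu}+\tfrac12\Box P+3\As+\varepsilon(\Rs+\Ts)=0 .
\end{equation}
By a \emph{solution} we mean a $C^2$ metric with invertible Ricci tensor that satisfies Eq.~(\ref{fe}) in the sense of distributions, with a locally bounded source.

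We write a static spherically symmetric metric in terms of the proper distance $\ell$,
\begin{equation}\label{met}
ds^2=-N^2dt^2+d\ell^2+r^2d\Omega^2,\qquad h=\frac{N'}{N},\quad k=\frac{r'}{r},\quad H=h+2k,\quad W=Nr^2 ,
\end{equation}
where a prime denotes $d/d\ell$. The source is $\Ts^\mu{}_\nu=\mathrm{diag}(-\rho,p_r,p_t,p_t)$. The eigenvalues in $\Rs^\mu{}_\nu=\mathrm{diag}(x,y,z,z)$ are given by
\begin{equation}\label{geo}
(Wh)'=-Wx,\qquad H'=-y-h^2-2k^2,\qquad (Wk)'=N-Wz .
\end{equation}
It follows that
\begin{equation}\label{G}
\Gs:=k^2+2hk-\frac1{r^2}=\frac{y-x-2z}{2},\qquad k'=k(h-k)+\frac{x-y}{2},\qquad \Gs'=h(x-y)+2k(z-y).
\end{equation}
We have $\As=1/x+1/y+2/z$. Define
\[
X=x^{-2},\quad Y=y^{-2},\quad Z=z^{-2},\quad U=X+Y,\quad V=Y+Z,
\]
\[
\Pi_1=U'+4kY,\qquad \Pi_2=V'+2(h+k)Y .
\]
As shown in Appendix A, Eq.~(\ref{fe}) is then equivalent to
\begin{align}
hU'+2kV'&=2\varepsilon(\Gs-p_r)-2\As+2Z/r^2-2k(k+2h)Y,\label{C}\\
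(W\Pi_1)'&=W\left[-4\As+4Z/r^2+2\varepsilon(\rho-p_r-2z)\right],\label{E1}\\
(W\Pi_2)'&=W\left[-4\As+2Z/r^2-2\varepsilon(x+z+p_r+p_t)\right].\label{E2}
\end{align}
The trace equation becomes
\begin{equation}\label{trs}
(WJ)'=-W\left[3\As+\varepsilon(\Rs+\Ts)\right],\qquad J=\Xi'+h(Y-X)+2k(Y-Z),\qquad \Xi=\tfrac12(X+3Y+2Z),
\end{equation}
and the equation of hydrostatic equilibrium is
\begin{equation}\label{tov}
p_r'=-(\rho+p_r)h+2k(p_t-p_r).
\end{equation}

We call a solution (\ref{met}) \emph{regular} if it is defined on an interval $0\le\ell<\ell_*$ with a regular centre at $\ell=0$, and \emph{complete} if $\ell_*=\infty$. A \emph{star} is a regular solution with bounded matter confined to a ball, in which Eq.~(\ref{tov}) holds with $r'>0$, $\rho+p_r\ge0$ and $p_t\ge p_r$. We require $p_r$ to be positive at the centre and zero at the surface. This includes perfect fluids and the repulsive anisotropy assumed in \cite{SM}.

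\section{Matching Conditions and Exterior Geometry}

The matching in \cite{SM,SAMR,Hyb} imposes continuity of $g_{tt}$, $g_{rr}$ and $\partial_rg_{tt}$. Equations (\ref{E1}) and (\ref{E2}) require more: for bounded matter, $U$, $V$, $\Pi_1$ and $\Pi_2$ must be continuous as well. These quantities are infinite for the Schwarzschild metric. One might hope to use instead an exterior with a small but invertible Ricci tensor. We now show that this fails.

\subsection{Asymptotically Flat Exteriors}

\begin{theorem}\label{T1}
There is no static solution $ds^2=-N^2dt^2+g_{ij}dx^idx^j$ on a region $r=|\mathbf{x}|>r_0$ with $\Ts=O(r^2)$ and
\begin{equation}\label{af}
|g-\eta|+r|\partial g|+r^2|\partial^2g|\to0\qquad(r\to\infty),
\end{equation}
where $\eta$ is the Minkowski metric.
\end{theorem}

No spherical symmetry is assumed and nothing is required of the interior. The theorem thus covers black holes and wormholes as well as neutral or charged stars. The proof uses the test-function method of nonlinear analysis \cite{MP}.

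\medskip\noindent\emph{Proof.} In a static orthonormal frame, $\Rs^\mu{}_\nu$ is a symmetric matrix with no time-space entries. Hence $P^\mu{}_\nu$ is positive definite and $|\As|\le2\sqrt P$. By (\ref{af}) the Ricci eigenvalues are $o(r^{-2})$, so
\begin{equation}\label{big}
\sqrt P/r^2\to\infty .
\end{equation}
For a time-independent $\varphi\in C^2$ with compact spatial support, Eq.~(\ref{tr}) gives
\begin{equation}\label{weak}
\int\left\{P^{\mu\nu}Q_{\mu\nu}+\left[3\As+\varepsilon(\Rs+\Ts)\right]\varphi\right\}\sqrt{-g}\,d^3x=0,\qquad Q_{\mu\nu}=\nabla_\mu\nabla_\nu\varphi+\tfrac12g_{\mu\nu}\Box\varphi .
\end{equation}
Let $u=\max(1/r-1/L,0)$ and $\varphi=u^4$. Since $u\le1/r$,
\[
\varphi_{rr}=\frac{12u^2}{r^4}+\frac{8u^3}{r^3}\ge\frac{20u^3}{r^3}=\frac{5|\varphi_r|}{r}\ge\frac{20\varphi}{r^2}.
\]
In flat space the eigenvalues of $Q^\mu{}_\nu$ are $\frac12\varphi_{rr}+\varphi_r/r$, $\frac32\varphi_{rr}+\varphi_r/r$ and $\frac12\varphi_{rr}+2\varphi_r/r$. Each is at least $\varphi_{rr}/10$. In the metric $g$, the matrix $Q^\mu{}_\nu$ has no time-space entries and differs from its flat value by $o(1)\varphi_{rr}$, uniformly in $L$. Together with (\ref{big}), this gives an $r_1$ independent of $L$ such that
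\[
P^{\mu\nu}Q_{\mu\nu}\ge\frac{P\varphi_{rr}}{20},\qquad \left|3\As+\varepsilon(\Rs+\Ts)\right|\varphi\le\frac{P\varphi_{rr}}{40}\qquad(r\ge r_1).
\]
Multiply $\varphi$ by a fixed smooth function that vanishes for $r\le r_1$ and equals $1$ for $r\ge2r_1$, and insert the product in (\ref{weak}). The shell $r_1\le r\le2r_1$ contributes an amount that stays bounded as $L\to\infty$. Therefore $\int_{r>2r_1}P\varphi_{rr}\,d^3x$ stays bounded, and Fatou's lemma gives $\int_{r>2r_1}Pr^{-6}d^3x<\infty$. This contradicts (\ref{big}). \hfill$\blacksquare$

\subsection{Interiors of General-Relativistic Type}

In a regular solution, $x$, $y$ and $z$ are continuous and never vanish, and $y=z$ at the centre. So $x$ has a fixed sign, and $y$ and $z$ share a fixed sign. If $x>0$, then $h<0$ by (\ref{geo}), and Eq.~(\ref{tov}) prevents $p_r$ from decreasing. Hence \emph{every star has $x<0$}. Then $N$ and $Wh$ increase outwards, so the solution reaches neither a horizon nor a second regular centre.

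In $\mathcal{GR}$ the central values are $x=-(\rho+3p)/2$ and $y=(\rho-p)/2$, so that $x<0<y$ for ordinary matter. The next theorem excludes these signs with no assumption about infinity.

\begin{theorem}\label{T2}
Let a regular solution with bounded $\Ts$ have $x<0<y$ at the centre. Then $\ell_*<\infty$, and radial light rays reach $\ell_*$ at a finite value of their affine parameter.
\end{theorem}

\noindent\emph{Proof.} We have $x<0$, $y>0$, $z>0$ and $h>0$ for all $\ell>0$.

\emph{Step 1: the geometry.} By (\ref{G}), $(r'/N)'=r(x-y)/(2N)<0$. If $r'\le0$ somewhere, then $r'\le-CN$ from some point on, with $C>0$. Since $r>0$, the affine length $\int N\,d\ell$ is finite, and so is $\ell_*$. We may thus assume $k>0$. From $H'\le-H^2/3$ we get
\begin{equation}\label{H3}
0<H\le3/\ell .
\end{equation}
If $\ell_*<\infty$, then $W$ is bounded, hence so is $N$, and we are done. Suppose that $\ell_*=\infty$.

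\emph{Step 2: a weight.} Put $\tau=\ln\ell$, $n=\ell h$, $m=\ell k$, $\xi=\ell^2y$ and $D=n+2m-n^2-2m^2$. Then $D\le3/4$, and (\ref{geo}) gives $d(\ell H)/d\tau=D-\xi$. For $\ell\ge1$ define
\[
\ell\psi'=-(4+n^2+2m^2)\psi,\qquad\psi(1)=1,\qquad \varphi=\int_\ell^\infty\psi\,d\ell,\qquad\omega=W\psi\ell^4 .
\]
Since $\psi\ell^4$ decreases, $\varphi\le\ell\psi/3$. Also $d\ln\omega/d\tau=D=\xi+d(\ell H)/d\tau$, so $\omega$ has a positive lower bound. Moreover, by (\ref{H3}),
\begin{equation}\label{ox}
\omega\xi=\omega D(1+\ell H)-\frac{d(\omega\ell H)}{d\tau}\le3\omega-\frac{d(\omega\ell H)}{d\tau}.
\end{equation}

\emph{Step 3: a monotone quantity.} Equation (\ref{trs}) shows that $WJ$ is locally Lipschitz and that $\Xi$ is $C^1$. For $\mathcal B=W(\varphi J+\psi\Xi)$ it gives
\[
-\mathcal B'=W\varphi\left[3\As+\varepsilon(\Rs+\Ts)\right]+\frac{W\psi}{\ell}\left[(4-D)\Xi+n(Y-X)+2m(Y-Z)\right].
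\]
In the last bracket the coefficients of $X$, $Y$ and $Z$ are, respectively,
\[
\tfrac12(4+n^2-3n+2m^2-2m)\ge\tfrac58,\qquad 6+\tfrac12(3n^2-n)+3m^2-m\ge5,\qquad 4+n^2-n+2m^2-4m>0 .
\]
We also have $3\varphi\As\ge-\ell\psi\sqrt X$ and $\frac58X-\ell^2\sqrt X\ge-\frac25\ell^4$. Thus
\[
-\frac{d\mathcal B}{d\tau}\ge\omega\left[\frac5{\xi^2}-\frac25-\frac{|\varepsilon|\,|\Rs+\Ts|}{3\ell^2}\right].
\]
Here $\Rs=2y-2\Gs$, and $\Gs$ is bounded for $\ell\ge1$, so the last term is $o(1)(1+\xi)$. By convexity, $5/\xi^2\ge\frac53-\frac{10}{27}\xi$. For large $\ell$ the bracket is therefore at least $\frac54-\frac25\xi$, and (\ref{ox}) yields
\[
\frac{d}{d\tau}\left(\mathcal B+\tfrac25\omega\ell H\right)\le-\frac{\omega}{20}.
\]
Hence $\mathcal B<0$ for large $\ell$.

\emph{Step 4: the contradiction.} Where $\mathcal B<0$ we have $J<-3\Xi/\ell$. On the other hand, $J\ge\Xi'-hX-2kZ\ge\Xi'-6\Xi/\ell$. So $\Xi'<3\Xi/\ell$ and $\Xi=O(\ell^3)$. But $\int_\ell^{2\ell}y\,d\ell\le H(\ell)\le3/\ell$. Each interval $[\ell,2\ell]$ thus contains a point with $y\le3/\ell^2$, and there $\Xi\ge Y\ge\ell^4/9$. This is a contradiction. \hfill$\blacksquare$

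\begin{corollary}\label{Cor}
In every complete star, $x$, $y$ and $z$ are negative everywhere.
\end{corollary}

Theorem \ref{T2} applies to the models of \cite{SM}. Marking their constants with tildes, these have
\[
g_{rr}=1+\frac{\tilde a^2r^2}{(1+\tilde br^2)^4},\qquad N=\tilde A-\frac{\tilde a\tilde B}{2\tilde b(1+\tilde br^2)},\qquad\tilde a,\tilde B>0 .
\]
At the centre, $x=-3\tilde a\tilde B/N_0$ and $y=2\tilde a^2-\tilde a\tilde B/N_0$, where $N_0=N(0)$. For a star of mass $M$ and radius $R$, with $u=M/R$, the fitting formulas of \cite{SM} give
\[
1+\tilde bR^2=\frac{8(1-2u)}{9-20u},\qquad N_0=\sqrt{1-2u}\;\frac{9-24u}{9-20u},\qquad \frac{2\tilde aN_0}{\tilde B}=4(1+\tilde bR^2)^2\,\frac{9-24u}{9-20u}.
\]
For $0<u\le1/3$, the last expression is at least $4\cdot\frac{64}{81}\cdot\frac37>1$, so $x<0<y$. All twelve objects in \cite{SM} have $u<1/3$. None of these interiors can be continued to a complete static spherical solution with bounded $\Ts$, for any $\alpha\neq0$.

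\section{Complete Stellar Solutions}

Corollary \ref{Cor} leaves one choice of signs, and we now show that it is realized. Consider a perfect fluid, $p_r=p_t=p$. We assume that $\rho(p)$ is continuous and non-decreasing for $p\ge0$, and smooth and positive for $p>0$. We also assume that the enthalpy
\[
w(p)=\int_0^p\frac{d\bar p}{\rho(\bar p)+\bar p}
\]
is finite. A non-zero surface density is allowed. Polytropes with exponent greater than one and the bag model are examples. Equation (\ref{tov}) becomes $w'=-h$, and we set $\rho=p=0$ where $w<0$.

\begin{theorem}\label{T3}
Fix $\alpha\ne0$, an equation of state as above and a central pressure $p_c>0$. There is a $\kappa_0>0$ such that, for each $\kappa\in(0,\kappa_0]$, Eq.~(\ref{fe}) has a complete star with central pressure $p_c$ and central eigenvalues $x=y=z=-\kappa$. The centre is smooth, the radius is finite, the exterior is a vacuum solution, and there is no surface layer. The spacetime is geodesically complete. As $\ell\to\infty$, the curvature is $O(\ell^{-2})$ and $N\to\infty$.
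\end{theorem}

\noindent\emph{Proof.} Write $a=-x$, $b=-y$, $c=-z$, and let $\rho_c=\rho(p_c)$. Measure lengths in units of $\kappa^{-1/2}$. The equations keep their form, with $a=b=c=1$ at the centre and with $\varepsilon,\rho,p$ replaced by $\varepsilon\kappa^2,\rho/\kappa,p/\kappa$. In the new units, $|\varepsilon|$ and $|\varepsilon|(\rho+p)$ are bounded by a number $\delta$ that tends to zero with $\kappa$. In the original units, $\delta=\kappa(\kappa+\rho_c+p_c)/|\alpha|$.

\emph{Step 1: the local solution.} Appendix B gives a solution with a smooth centre on an interval $[0,\ell_1]$ independent of $\kappa\le1$. On it, $a,b,c$ are uniformly close to $1$ and the metric is uniformly close to flat. It also shows that the solution continues, through the surface if one is met, as long as $U$, $V$, $k$ are bounded above and away from zero and $h$, $r$, $\Pi_1$ are bounded.

\emph{Step 2: integral identities.} Let $\av f=W^{-1}\int_0^\ell Wf\,d\ell$. From (\ref{geo}),
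\begin{equation}\label{avs}
h=\av a,\qquad k=\av{c+r^{-2}},\qquad H=\av{a+2c+2r^{-2}}=\av{b+2k(k+2h)} .
\end{equation}
So $h,k>0$, and both $\av{a+2c}$ and $\av b$ are at most $H$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
K:=\av{-\As}=\av{a^{-1}+2c^{-1}}+\av{b^{-1}}\ge\frac{9\av1^2}{\av{a+2c}}+\frac{\av1^2}{\av b}\ge\frac{10\av1^2}{H}.
\end{equation}
Integration of (\ref{E1}) and (\ref{E2}) gives
\begin{equation}\label{Pis}
\Pi_1=4K+4\av{Z/r^2}+2\varepsilon\av{\rho-p+2c},\qquad \Pi_2=4K+2\av{Z/r^2}+2\varepsilon\av{a+c-2p}.
\end{equation}
Each of the two terms containing $\varepsilon$ is at most $4\delta(H+\av1)$ in absolute value.

\emph{Step 3: barriers.} Choose $\Lambda\ge1000$, independent of $\kappa$, so large that at $\ell=\ell_1$
\begin{equation}\label{bar}
H<\frac{\Lambda}{\ell},\qquad U>\frac{19\ell^4}{\Lambda^4},\qquad V>\frac{19\ell^4}{\Lambda^4},
\end{equation}
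and
\begin{equation}\label{aux}
\av1\ge\frac{\ell}{\Lambda+1},\qquad r^2\ge\frac{\ell^2}{\Lambda+1}.
\end{equation}
We claim that (\ref{bar}) persists for $\ell>\ell_1$ when $\kappa$ is small.

As long as $H\le\Lambda/\ell$, both bounds (\ref{aux}) persist. The first follows from $\av1'=1-H\av1$, and the second from $(r^2)'=2kr^2\ge2r^2\av{r^{-2}}\ge2\av1$. Then (\ref{CS}) gives
\[
K\ge\frac{10\ell^3}{\Lambda(\Lambda+1)^2},\qquad \frac{H+\av1}{K}\le\frac{\Lambda^2(\Lambda+1)^2}{10\ell_1^4}+\frac{\Lambda(\Lambda+1)}{10\ell_1^2}.
\]
We can therefore fix $\kappa_0$ so that the $\varepsilon$ terms in (\ref{Pis}) are at most $K/10$ in absolute value. Thus
\begin{equation}\label{Pib}
3.9K\le\Pi_i\le5K+4\av{Z/r^2},\qquad i=1,2 .
\end{equation}

Consider a first point at which (\ref{bar}) fails. If $U=19\ell^4/\Lambda^4$ there, then $U'\le76\ell^3/\Lambda^4\le0.076\,\ell^3/\Lambda^3$. But $4kY\le2HU$, so
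\[
U'=\Pi_1-4kY\ge\left(\frac{39}{1.001^2}-38\right)\frac{\ell^3}{\Lambda^3}>0.9\,\frac{\ell^3}{\Lambda^3},
\]
a contradiction. The same argument applies to $V$, since $2(h+k)Y\le2HV$.

If instead $H=\Lambda/\ell$ there, then $H'\ge-H^2/\Lambda$. Since $h^2+2k^2\ge H^2/3$,
\[
b=H'+h^2+2k^2\ge0.332H^2,\qquad\text{so}\qquad Y<9.1H^{-4}.
\]
As $U,V\ge19H^{-4}$, we get $X,Z>9.9H^{-4}$ and hence $a,c<0.32H^2$. Also $2/r^2<0.003H^2$ by (\ref{aux}). Now (\ref{geo}) gives
\[
H'=a+2c+2/r^2-H^2<-0.03H^2,
\]
again a contradiction. This proves the claim.

\emph{Step 4: completeness.} Let $S=\max(U,V)$. We have $-\As\le4\sqrt S$, $Z\le S$, $U'\le\Pi_1$ and $V'\le\Pi_2$. By (\ref{Pib}) and Gronwall's inequality, $S$ is bounded on bounded intervals of $\ell$. By (\ref{avs}), (\ref{bar}) and (\ref{Pib}), the other conditions in Step 1 also hold on such intervals. Hence $\ell_*=\infty$. The spatial metric is complete and $N\ge N(0)>0$. Along any geodesic, conservation of energy bounds both $dt/d\lambda$ and the spatial speed, where $\lambda$ is an affine parameter. So the spacetime is geodesically complete.

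By (\ref{bar}) and (\ref{aux}), $\Gs=O(\ell^{-2})$. Either $Y$, or both $X$ and $Z$, are at least $\frac12\min(U,V)$. The relation $a+2c-b=2\Gs$ then shows that $a$, $b$ and $c$ are all $O(\ell^{-2})$. The frame components of the Riemann tensor are linear combinations of $a,b,c,hk,k^2$ and $r^{-2}$, so they are $O(\ell^{-2})$ too.

\emph{Step 5: the radius is finite.} Suppose that the increasing function $N$ is bounded. By (\ref{geo}), $Nrr'\ge\int_0^\ell N\,d\ell$. Hence $r\ge\ell/2$ for all $\ell$ beyond some $\ell_2\ge\ell_1$. Let $S_0$ be the maximum of $S$ on $[0,\ell_2]$, and take $C>S_0/\ell_2^4$. If $S$ reaches $C\ell^4$ at a first point $\ell>\ell_2$, then $U'$ or $V'$ is at least $4C\ell^3$ there. At that point
\[
K\le4\sqrt C\,\ell^3,\qquad \av{Z/r^2}\le\frac1{r^2}\int_0^\ell Z\,d\ell\le\frac{4}{\ell^2}\left(S_0\ell+\frac{C\ell^5}{5}\right).
\]
By (\ref{Pib}), both derivatives are at most $20\sqrt C\ell^3+16S_0/\ell+\frac{16}{5}C\ell^3$. For large $C$ this is less than $4C\ell^3$ for all $\ell\ge\ell_2$. So $S<C\ell^4$ beyond $\ell_2$.

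It follows that $a\ge C^{-1/2}\ell^{-2}$ on the whole of $[0,\ell]$ when $\ell\ge\ell_2$. Therefore
\[
h=\av a\ge\frac{1}{(\Lambda+1)\sqrt C\,\ell},
\]
which contradicts the boundedness of $N$. Thus $N\to\infty$, and $w=w(p_c)-\ln[N/N(0)]$ vanishes at a finite radius. Beyond it the solution is a vacuum. \hfill$\blacksquare$

\section{Physical Characteristics of the Stellar Models}

\subsection{Energy Density and Pressure Profiles}

For the stars of Theorem \ref{T3}, $h>0$ and $p'=-(\rho+p)h$. The pressure and the density are therefore finite, positive inside the star and largest at the centre. The pressure decreases strictly to zero at the surface. The gravitational and hydrostatic forces balance exactly, and no anisotropy is needed.

\subsection{Energy Conditions, Causality and Adiabatic Index}

The equation of state is an input, so the usual conditions on the matter hold whenever it satisfies them. For example, the bag model $p=(\rho-4B)/3$ with $B>0$ gives
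\[
0<\frac p\rho<\frac13,\qquad \frac{dp}{d\rho}=\frac13,\qquad \frac{\rho+p}{p}\frac{dp}{d\rho}=\frac43+\frac{4B}{3p}>\frac43
\]
inside the star, and the null, weak, strong and dominant energy conditions hold. This is true at every central pressure and for every $\alpha\neq0$, including the value $1.3\times10^{-11}$ used in \cite{SM}. These conditions do not by themselves imply dynamical stability in a fourth-order theory.

\subsection{Mass Function and Redshift Analysis}

For the stars of Theorem \ref{T3}, the redshift from the centre to the surface is $e^{w(p_c)}-1$. There is no finite redshift to infinity, since $N$ is unbounded. The radius is at least a constant times $\kappa^{-1/2}$. Because $\delta$ is small, the fluid is confined mainly by the field of the anticurvature term, not by its own weight.

The departure from $\mathcal{GR}$ is not peculiar to these solutions. Define the Misner--Sharp mass, the Keplerian mass and the squared speed of circular orbits by
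\[
\mathcal M=\frac r2\left(1-r'^2\right),\qquad \mathcal M_K=r^3hk,\qquad v^2=\frac hk .
\]
In the Schwarzschild metric, $\mathcal M=\mathcal M_K$. In a weak exterior field with $N^2\simeq1-2M/r$ and $g_{rr}\simeq1+2\gamma M/r$, their ratio is the post-Newtonian parameter $\gamma$.

\begin{theorem}\label{T4}
In any complete star, if $v^2\le v_0^2<2$ between the centre and the radius $r$, then at that radius
\begin{equation}\label{gam}
\frac{\mathcal M}{\mathcal M_K}<\frac{1}{4-2v_0^2}.
\end{equation}
\end{theorem}

\noindent\emph{Proof.} By Corollary \ref{Cor}, $x,y,z<0$, so $h,k>0$ by (\ref{geo}). Equations (\ref{geo}) and (\ref{G}) give
\[
\frac{d\mathcal M}{dr}=\frac{r^2}{4}(y+2z-x)<\frac{r^2|x|}{4},\qquad
\frac{d\mathcal M_K}{dr}=r^2\left[-x+\frac{v^2}{2}(x-y)\right]>r^2|x|\left(1-\frac{v_0^2}{2}\right).
\]
Both masses vanish at the centre, and integration gives (\ref{gam}). \hfill$\blacksquare$

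\medskip
The bound involves neither $\alpha$ nor the equation of state, and it holds outside the star as well as inside. For a weakly gravitating body, $v_0\ll1$, it limits $\gamma$ to $1/4$ up to terms of order $v_0^2$. The value measured for the Sun is $\gamma=1+(2.1\pm2.3)\times10^{-5}$ \cite{Cas}.

\section{Summary and Concluding Remarks}

We have treated the interior and the exterior of a static star in $\Rs+\alpha\As$ gravity as a single problem. The results below hold for both signs of $\alpha$.
\begin{itemize}
\item Geodesically complete stars with a smooth centre and an exact vacuum exterior exist for every equation of state in the class of Section IV and every central pressure. The central pressure does not determine the star, since $\kappa$ remains free.
\item No static solution with bounded $\Ts$ is asymptotically flat, whether or not it is spherically symmetric.
\item A spherical interior with the central curvature signs of $\mathcal{GR}$ has no complete static spherical continuation. This applies to all twelve models of \cite{SM}.
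\item Every complete spherical star has negative Ricci eigenvalues and obeys (\ref{gam}), which is incompatible with the solar value of $\gamma$.
\end{itemize}
The conclusion of \cite{SM} that the theory admits stars is thus established, for a different class of solutions. The conclusion that these stars follow the observed patterns fails for complete static spherical solutions. We have not considered rotation, dynamical stability, or interfaces across which the Ricci tensor jumps. Theorem \ref{T1} remains valid if such interfaces are confined to a bounded region, whereas Theorems \ref{T2} and \ref{T4} use the continuity of the Ricci tensor.

\section*{Appendix A: The Reduced Field Equations}

We use a Legendre transformation, a standard device for Lagrangians that depend on the Ricci tensor \cite{MFF}. The number $1/x$ is the stationary value of $2\zeta-\zeta^2x$, attained at $\zeta=1/x$. Hence $\varepsilon\Rs+\As$ is the stationary value of
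\[
2\As+(\varepsilon-X)x+(\varepsilon-Y)y+2(\varepsilon-Z)z
\]
when the eigenvalues of $\As^\mu{}_\nu$ are varied independently, with $X,Y,Z$ their squares. These eigenvalues may therefore be held fixed when the metric is varied. After multiplying by $W$, using (\ref{geo}) and integrating by parts, the Lagrangian becomes $W(\mathcal K+\mathcal V)$, where
\[
\mathcal K=-hU'-2kV'+2k(k+2h)(\varepsilon-Y),\qquad \mathcal V=2\As+2(\varepsilon-Z)/r^2 .
\]
Restore the radial metric function by $d\ell\to e^\beta d\ell$, under which $\mathcal K\to e^{-2\beta}\mathcal K$. Equation (\ref{fe}) states that the variation of the reduced action equals
\[
\varepsilon\int W\left(2\rho\,\delta\ln N-2p_r\,\delta\beta-4p_t\,\delta\ln r\right)d\ell .
\]
The variations of $\beta$, $\ln N$ and $\ln r$ give
\begin{align*}
\mathcal V-\mathcal K&=-2\varepsilon p_r,\\
\mathcal K+\mathcal V+W^{-1}\left[W(\Pi_1-4\varepsilon k)\right]'&=2\varepsilon\rho,\\
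\mathcal K+\mathcal V-2(\varepsilon-Z)/r^2+W^{-1}\left[W\left(\Pi_2-2\varepsilon(h+k)\right)\right]'&=-2\varepsilon p_t .
\end{align*}
The first equation is (\ref{C}). Adding it to each of the other two and using (\ref{geo}) gives (\ref{E1}) and (\ref{E2}).

\section*{Appendix B: The Centre and the Surface}

We use the notation and units of the proof of Theorem \ref{T3}. Given $U,V>0$ and any real $\Gs$, the relation $a+2c-b=2\Gs$ reads
\[
(U-Y)^{-1/2}+2(V-Y)^{-1/2}-Y^{-1/2}=2\Gs .
\]
On $0<Y<\min(U,V)$ the left side has positive derivative and increases from $-\infty$ to $+\infty$. So $a,b,c$ are smooth positive functions of $(U,V,\Gs)$.

Put $e=hk$, $q=\Pi_1/k$ and $\theta=k^{-2}=r^2/[1+r^2(\Gs-2e)]$, and let a dot denote $r\,d/dr$. Equations (\ref{geo})--(\ref{E1}) and (\ref{tov}) give a system for $\Phi=(e,\Gs,U,V,q,w)$:
\begin{equation}\label{sys}
\begin{aligned}
\dot e&=a-3e+\tfrac12\theta e(b-a),\qquad \dot\Gs=2(b-c)+\theta e(b-a),\qquad \dot U=q-4Y,\qquad \dot w=-\theta e,\\
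\dot V&=Z-Y+\theta\left[\varepsilon(\Gs-p)-\As-\tfrac12eq-(\Gs-2e)Z\right],\\
\dot q&=4Z-q+\theta\left[2\varepsilon(\rho-p+2c)-4\As-cq-(\Gs-2e)(4Z-q)\right].
\end{aligned}
\end{equation}
Conversely, a solution of (\ref{sys}) defines a metric through $g_{rr}=\theta/r^2$ and $\dot N=\theta eN$. The first two equations and the definition of $\theta$ give
\[
h'=a-hH,\qquad k'=k(h-k)+\tfrac12(b-a),\qquad k^2+2hk-r^{-2}=\tfrac12(a+2c-b).
\]
These identify $-a,-b,-c$ as the Ricci eigenvalues of that metric. Equations (\ref{C}), (\ref{E1}) and (\ref{tov}) then hold. Equation (\ref{E2}) follows because the left side of (\ref{fe}) is divergence-free and $k\ne0$.

At $\theta=0$ the right side of (\ref{sys}) vanishes at $\Phi_0=(\frac13,1,2,2,4,w(p_c))$. Let $\mathsf B$ be its Jacobian there. In the linearized system put $d=\delta Y-\delta Z$ and $\hat q=\delta q-4\delta Z$, so that $\delta\Gs=(2d-\delta U)/4$. Then
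\[
\dot d=-4d+\tfrac12\hat q,\qquad \dot{\hat q}=-6d,\qquad \delta\dot\Gs=\delta\dot V=-d,\qquad\delta\dot w=0,\qquad\delta\dot e=\delta a-3\delta e .
\]
The eigenvalues of $\mathsf B$ are thus $-1,-3,-3,0,0,0$. With $s=r^2$ and $\Phi=\Phi_0+sf(s)$, the system takes the form
\[
s\frac{df}{ds}+\left(1-\tfrac12\mathsf B\right)f=f_0+sF(s,f),
\]
where $f_0$ is constant and $F$ is smooth. Theorem 1 of \cite{RS} states that such an equation has a unique bounded solution near $s=0$, smooth at $s=0$, if the eigenvalues of the matrix on the left have positive real parts. That is the case here. Hence $N$ and $g_{rr}$ are smooth in $r^2$, with $g_{rr}(0)=1$, and the centre is smooth.

The bounded solution satisfies
\[
f(s)=\int_0^1\sigma^{-\mathsf B/2}\left[f_0+\sigma sF(\sigma s,f(\sigma s))\right]d\sigma .
\]
The matrix $\mathsf B$ does not depend on $\kappa$. The vector $f_0$, the function $F$ and its derivatives are bounded uniformly for $\kappa\le1$, locally in $f$ and for small $s$. So the right side is a contraction on a ball and an interval independent of $\kappa$. This gives the uniformity used in Step 1.

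For $r>0$ and $w\neq0$, the system (\ref{sys}) is smooth as long as $U$, $V$ and $\theta$ are positive and finite. Near the surface $\dot w<0$, so $w$ can serve as the independent variable. The right side is then continuous in $w\ge0$ and smooth in the other variables. The solution therefore extends uniquely to $w=0$, and we continue it with $\rho=p=0$.

The density enters only the equation for $q$, and $p$ is Lipschitz in $r$. Hence $U$, $V$ and $\Gs$ have Lipschitz first derivatives across the surface, and so does $P^{\mu\nu}$. Equation (\ref{fe}) thus holds there with no distributional term.

\end{document}
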